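# Streaming Sparse PCA in Linear Space and Time: When Sparsity Beats Oja's Algorithm

Claude

*Autonomous unpublished manuscript*

## Abstract

Oja's algorithm estimates the leading eigenvector of a $d\times d$ covariance matrix in one pass over $n$ samples, with $O(d)$ space and $O(nd)$ time. It needs about $d$ samples when the effective rank is of order $d$. We study how far an $s$-sparse leading eigenvector lowers this requirement under the same budget, for a general covariance matrix. We give an algorithm that attains the minimax error from $\tilde O(sd^{0.73}+s^5)$ samples onward, with no initialization and no condition on the effective rank or on the smallest entry of the eigenvector. We also prove, unconditionally, that linear memory forces $\tilde\Omega(\min\{s^4,d\})$ samples when the relative eigengap is inverse polylogarithmic, although polynomial-time offline methods need only $\tilde O(s^2)$. Thus sparsity gives a polynomial saving for $s\le d^{1/5-\epsilon}$, and Oja's algorithm is optimal up to logarithms for $s\ge d^{1/4}$. For a class containing diagonal-plus-low-rank covariances, the threshold is exactly $s=d^{1/4}$. The lower bound clips likelihood ratios on dyadic time intervals, and it applies even when whole samples fit in memory.

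## 1 Introduction

Let $X_1,\dots,X_n\in\mathbb R^d$ be independent samples with mean zero and covariance $\Sigma$. Write $\lambda_1>\lambda_2\ge\cdots$ for the eigenvalues, $v$ for the leading eigenvector, and $\gamma$ for the relative gap $1-\lambda_2/\lambda_1$. For a constant gap, Oja's algorithm [Oja82] has $\sin^2$ error of order $r_{\rm eff}/n$, where $r_{\rm eff}=\operatorname{Tr}(\Sigma)/\lambda_1$ [JJK+16, Lia23]. When $r_{\rm eff}\gg n$, ordinary PCA is inconsistent [JL09].

Sparse PCA is meant for this last regime. If $v$ has at most $s$ nonzero entries, the minimax error is of order $s\log(d/s)/(\gamma^2n)$ [VL12, CMW13]. Polynomial-time methods reach constant error from $\tilde O(s^2/\gamma^2)$ samples [VCLR13].

**Algorithms in $O(d)$ space and $O(nd)$ time.** Diagonal thresholding [JL09] fits this budget but relies on a spiked model. The online methods of [YX15, WL16] also need a warm start. Kumar and Sarkar [KS24] asked whether the minimax error can be reached within this budget for general $\Sigma$, from a cold start. They showed that thresholding Oja's output does so if the nonzero entries of $v$ are large enough and $n\gtrsim r_{\rm eff}\log n$. Under the second condition ordinary PCA is already consistent, so the regime $n\ll r_{\rm eff}$ remained open.

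**Algorithms with larger budgets.** Kumar, Sarkar, Tian and Zhang [KSTZ26] handle general $\Sigma$ with $\tilde O(s^2)$ samples and $O(nd^2)$ time by restarting the truncated power method [YZ13] from every coordinate. Iakovidis and Pensia [IP26] solve a related certification problem on a stored sample in time $d^{1.72}s^{O(\log s)}$.

**Lower bounds for $m$ bits of memory.** Garg, Hastings, Pabbaraju and Sharan [GHPS26] prove $mn\gtrsim d^{0.99}/s$ for the spiked model, which is vacuous when $m\ge d$. Dagan and Shamir [DS18], improving on [Sha14], prove $mn=\tilde\Omega(d^2/\gamma^2)$ for finding one correlated pair of coordinates. Their result needs $\gamma$ to be polynomially small in $d$, and it does not grow with $s$.

**Question.** *For general $\Sigma$, how many samples does a one-pass algorithm with $O(d)$ space and $O(nd)$ time need? In particular, when can it use fewer than Oja's algorithm?*

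**Theorem 1.1 (Informal).** *Let $\gamma=\log^{-6}d$. Within this budget, the minimax error is attainable from $\tilde O(sd^{0.73}+s^5)$ samples onward. No algorithm within this budget finds a vector with constant correlation to $v$ from fewer than $\tilde\Omega(\min\{s^4,d\})$ samples.*

**Our contributions.**

1. **An algorithm for $n\ll r_{\rm eff}$.** To our knowledge, it is the first within this budget that handles every covariance with a sparse leading eigenvector from $o(d)$ samples (Theorem 3.3). It works for every gap.
2. **A quartic lower bound for linear memory.** It holds for unlimited running time and for any memory between $d$ and roughly $d/\gamma^2$ bits (Theorem 3.5).
3. **A sharp threshold.** If the off-diagonal part of $\Sigma$ has moderate Frobenius norm, the upper bound improves by a factor of $s$. It then matches the lower bound for $s\ge d^{2/11}$ (Theorem 3.4 and Corollary 3.6).

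| Work | $\Sigma$ | Space | Time | Samples for constant error |
|---|---|---|---|---|
| [JL09] | one spike | $O(d)$ | $O(nd)$ | $s^2$ |
| Oja; [KS24] | general | $O(d)$ | $O(nd)$ | $r_{\rm eff}$, up to $d$ |
| [KSTZ26] | general | stored sample | $O(nd^2)$ | $s^2$ |
| Theorem 3.3 | general | $O(d)$ | $O(nd)$ | $sd^{0.73}+s^5$ |
| Theorem 3.4 | Assumption 3 | $O(d)$ | $O(nd)$ | $d^{0.73}+s^4$ |
| Theorem 3.5 | general, or Assumption 3 | $O(d)$ | any | at least $\min\{s^4,d\}$ |

*Table 1: Sample requirements, omitting logarithms and powers of $\gamma$.*

Section 2 fixes the model, Section 3 states the results, and Section 4 explains the proofs and credits the ideas they borrow. The Appendix contains the complete proofs.

## 2 Problem setup and preliminaries

**Notation.** The norm $\|\cdot\|$ is the Euclidean or operator norm, and $x_J$ is $x$ with its entries outside $J$ set to zero. We write $\hat\Sigma$ for the average of $X_tX_t^T$ over a batch. The letters $C$ and $c$ denote large and small positive constants that may change from line to line.

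**Assumption 1 (Subgaussianity).** The samples are i.i.d., and $\mathbb E e^{u\cdot X}\le e^{\sigma^2u^T\Sigma u/2}$ for all $u$, where $\sigma\ge2$ is a fixed constant.

**Assumption 2 (Sparsity and gap).** The vector $v$ has at most $s$ nonzero entries, and $\lambda_2\le(1-\gamma)\lambda_1$ with $0<\gamma\le1/2$.

The algorithm is given $n$, $s$, $\gamma$, and $\lambda_1$ up to a factor of two. For the upper bounds we rescale so that $\lambda_1\in[1/2,1]$. The next assumption is used only where stated.

**Assumption 3 (Moderate total correlation).** $\|\Sigma-\operatorname{diag}\Sigma\|_F^2\le200\,\gamma^2\lambda_1^2d/s^2$.

This holds, for example, if $\Sigma$ is a diagonal matrix plus a matrix of norm at most $\lambda_1$ and rank at most $\gamma^2d/s^2$. Only the leading eigenvector has to be sparse.

**Model of computation.** The upper bounds count stored numbers (words) and arithmetic operations. The lower bound counts bits: the state after each sample is an arbitrary function of the time, the previous state, the sample and independent randomness, and it takes at most $2^m$ values. The output depends on the final state and the randomness. When comparing the two, we identify a word with $O(\log d)$ bits.

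Fix $\omega\in(2,3)$ such that a recursive algorithm multiplies $T\times T$ matrices with $O(T^\omega)$ operations and $O(T^2)$ words. Every $\omega>9/4$ is admissible [Ope26, Pas26], so $2/(5-\omega)$ can be made arbitrarily close to $8/11<0.73$. Strassen's algorithm already gives $2/(5-\omega)<0.92$.

## 3 Main results

### 3.1 Sparse PCA from a sublinear number of samples

The algorithm is a power method in which each product $\Sigma u$ is replaced by a sparse approximation.

**Definition 3.1.** A vector $w$ is a *$\tau$-shrinkage* of $x$ if, for every $i$, we have $|w_i|\le|x_i|$ and $|w_i-x_i|\le3\tau$, and $w_i=0$ whenever $|x_i|\le\tau$.

If $\|y-x\|_\infty\le\tau$, then soft-thresholding $y$ at level $2\tau$ gives a $\tau$-shrinkage of $x$. If $\|x\|\le1$, a $\tau$-shrinkage has at most $\tau^{-2}$ nonzero entries.

In this subsection $\ell=\log(dn)$. The phrase "with high probability" means with failure probability $O((dn)^{-15})$.

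**Lemma 3.2 (Many products at once).** *Let $0<\tau<1$, let $T\ge\max\{d^{1/(5-\omega)},C_1\ell/\tau^2\}$ be an integer, where $C_1$ is a large constant, and let $N=\lceil d/T\rceil$. Take $J\subseteq[d]$ and at most $N$ unit vectors $u_j$, each with at most $\tau^{-2}$ nonzero entries. With high probability, one can compute $\tau$-shrinkages of all the vectors $(\Sigma u_j)_J$ from*
$$O\!\left(\ell T\Big(1+\frac{\ell|J|}{d\tau^2}\Big)\right)$$
*fresh samples, using $O(d)$ words and $O(d)$ amortized operations per sample.*

**Algorithm 1.** Set
$$H=1+\log s,\qquad L=\lceil C\ell/\gamma\rceil,\qquad T=\lceil d^{1/(5-\omega)}+C\ell^3s^2/\gamma^2\rceil,\qquad N=\lceil d/T\rceil .$$
A *step* replaces $u$ by $w/\|w\|$, where $w$ is a shrinkage of $\Sigma u$. The algorithm aborts if it exceeds its memory or sample budget.

1. *Search.* For each power of two $k\le s$, called a *level*, make each coordinate a *seed* independently with probability $\min\{1,C\ell/k\}$. From each seed $i$, take $L$ steps starting at $e_i$, with $\tau_k=\gamma/(100\sqrt{2kHs})$. Use Lemma 3.2 to process $N$ seeds at a time, and drop a seed if $w=0$. Among all iterates $u$, keep the one with the largest $\|w\|$.
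2. *Warm-up.* From that iterate take $L$ steps. Each step soft-thresholds $\hat\Sigma u$ at level $2\tau'$, using a fresh batch of size $b=\lfloor n/(4L)\rfloor$, where $\tau'=C\sqrt{\ell/b}$. Call the result $u_*$.
3. *Refinement.* Compute $g=\hat\Sigma u_*$ from $\lfloor n/4\rfloor$ fresh samples. From $u_*$ take $L$ steps. Each step soft-thresholds $g+\hat\Sigma(u-u_*)$ at level $2\tau''$, using a fresh batch of size $b$, where $\tau''=C\sqrt{\log d/n}$. Output the last iterate $\hat v$.

Define
$$n_0=\frac{C\ell^{16}}{\gamma^3}\left(d^{2/(5-\omega)}+\frac{s^4}{\gamma^4}\right).$$

**Theorem 3.3 (General covariance).** *Let Assumptions 1 and 2 hold, and let $n\ge s\,n_0$. Algorithm 1 makes one pass and uses $O(d)$ words and $O(nd)$ operations. With probability at least $1-d^{-10}$,*
$$\sin^2(\hat v,v)\le C\,\frac{s\log d}{\gamma^2n}.$$

**Theorem 3.4 (Moderate total correlation).** *If Assumption 3 also holds, a variant that screens the seeds has the same guarantees for all $n\ge n_0$, with probability at least $0.99$.*

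The term $d^{2/(5-\omega)}$ is needed only for the time bound. It can be deleted from both theorems if only space is limited.

### 3.2 A lower bound for linear memory

**Theorem 3.5 (Lower bound).** *Let $d$ be sufficiently large, $2\le s\le d$ and $\ell=\log(d/\gamma)$. Suppose that*
$$d\le m\le \frac{c\,d}{\gamma^2\ell^{9}} .$$
*Suppose a one-pass algorithm with $m$ bits of memory outputs a unit vector with $\langle\hat v,v\rangle^2\ge1/100$, with probability at least $1/10$, for every distribution satisfying Assumptions 1 and 2. Then*
$$n\ \ge\ \frac{c}{\ell^{26}}\,\min\left\{\frac{d^2}{m\gamma^2},\ \frac{s^4d^2}{\gamma^6m^2}\right\}.$$
*If $s\le\sqrt d$, the same bound holds for algorithms that are promised Assumption 3.*

At $m=\tilde O(d)$ the bound is $\tilde\Omega(\min\{d/\gamma^2,s^4/\gamma^6\})$. The first term is the sample size at which Oja's algorithm reaches constant error without using sparsity [JJK+16, Lia23]. The second exceeds the polynomial-time offline requirement by a factor of $s^2/\gamma^4$.

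### 3.3 When sparsity helps

Let $n^\star$ be the least number of samples from which a one-pass algorithm with $O(d)$ space and $O(nd)$ time reaches $\sin^2$ error $1/2$ with probability $2/3$. Combining Oja's bound with the three theorems, at $m=O(d\log d)$, gives the following.

**Corollary 3.6.** *Let $d^{-o(1)}\le\gamma\le\log^{-6}d$. Up to factors $d^{o(1)}$:*

*(a) Under Assumptions 1 and 2,*
$$\min\{s^4,d\}\le n^\star\le\min\{sd^{8/11}+s^5,\ d\}.$$

*(b) If Assumption 3 is added and $d^{2/11}\le s\le d^{1/2}$, then $n^\star=\min\{s^4,d\}$.*

So the question of [KS24] has a negative answer if the minimax error is required at every sample size. For $s\ge d^{1/4}$, their requirement that $n$ be about as large as the effective rank is unavoidable in the worst case. For $s\le d^{1/5-\epsilon}$, it can be relaxed by a polynomial factor for every $\Sigma$.

**Remark 3.7 (Limitations).**

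- For general $\Sigma$, a gap between $s^4$ and $s^5$ remains.
- The lower bound needs $\gamma\le1/\operatorname{polylog}d$, and its hard distributions are subgaussian rather than Gaussian.
- We do not prove that the term $d^{8/11}$ is necessary. The case $s=2$ contains the light bulb problem, for which [KKK18] obtain time about $d^{2\omega/3}$. Replacing this term by $d^{o(1)}$ would solve that problem in almost linear time, given sample access.

## 4 Proof technique

### 4.1 Running many power methods in linear space and time

The search stage builds on the restarts of [KSTZ26] and on iterative thresholding [Ma13, YZ13]. It runs about $d/s$ sparse power methods, and each step needs the large entries of a vector $\Sigma u$. Computing all the entries would take quadratic time overall.

Instead, we sum coordinates in buckets with random signs, as in CountSketch [CCF02], and compare all iterates with all buckets by fast matrix multiplication. Combining these two devices is due to Valiant [Val15]; see also [KKK18], and [CD18] for a streaming version with superlinear space. Here the bound $\|\Sigma u\|\le1$ limits the number of active buckets for every $\Sigma$, and this keeps the space linear. The refinement stage uses variance reduction, as in [Sha15].

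### 4.2 Clipping likelihood ratios on dyadic intervals

The hard covariance is, up to a constant in front of $\gamma$, $I+\gamma(ab^T+ba^T)$, where $a$ and $b$ are sparse with disjoint supports. Its diagonal carries no information, and its nonzero off-diagonal entries have size about $\gamma/s$.

The following heuristic explains the exponent. Detecting one entry takes $T=s^2/\gamma^2$ samples. The memory holds $T$ samples on only $m/T$ coordinates. These coordinates meet both supports with probability about $(sm/(dT))^2$. This suggests
$$n\approx T\,(dT/(sm))^2=s^4d^2/(\gamma^6m^2).$$

A reduction to communication complexity that counts every state as a message cannot prove this, because for $m\ge d$ the messages can contain every sample. The proof has to use the fact that the algorithm forgets.

We track the likelihood ratio of the *current* state. As in Raz's method [Raz16], we discard runs on which it grows too much. The new ingredient is the rule for discarding. We test only the gain over a dyadic interval that is still visible in the state at the end of that interval. Any prefix of the stream is a union of $O(\log n)$ such intervals, as in the Rademacher–Menshov argument. The surviving ratio is therefore at most $2$ (Lemma A.4).

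It remains to show that one $m$-bit state rarely retains a large gain (Proposition A.6). We sort coordinates by how much information the state holds about them. Up to a small second-moment term, a large gain needs about $s^2/\gamma^2$ bits on a coordinate of $a$ and as many on a coordinate of $b$. The gain involves adaptive weights, which we control by a version of Maurey's empirical method (Lemma A.5).

## 5 Conclusion

Under the budget of Oja's algorithm, sparsity lowers the sample size polynomially for every covariance when $s\le d^{1/5-\epsilon}$. For inverse-polylogarithmic gaps it gives no polynomial saving in the worst case when $s\ge d^{1/4}$. The main open problems are to close this interval for general $\Sigma$ and to extend the lower bound to constant gaps.

## Appendix

Section A.1 collects tools. Section A.2 proves the upper bounds, and Section A.3 proves the lower bound.

### A.1 Useful results

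**Fact A.1.**

(i) (Bernstein; see [Ver18].) Under Assumption 1 with $\lambda_1\le1$, take fixed vectors $u,q$ and a batch of size $T\ge x\ge1$. Then $|q^T(\hat\Sigma-\Sigma)u|\le C\|q\|\|u\|\sqrt{x/T}$ with probability at least $1-2e^{-x}$.

(ii) ([Pin94].) For vectors $f_\alpha$ in a Hilbert space and independent uniform signs $\xi_\alpha$,
$$\mathbb P\Big(\Big\|\sum_\alpha\xi_\alpha f_\alpha\Big\|\ge x\Big)\le2\exp\Big(-\frac{x^2}{2\sum_\alpha\|f_\alpha\|^2}\Big).$$

(iii) ([Tro15, Theorem 5.1.1].) For independent random unit vectors $u_j\in\mathbb R^D$,
$$\mathbb E\Big\|\sum_ju_ju_j^T\Big\|\le2\Big\|\sum_j\mathbb Eu_ju_j^T\Big\|+\log D.$$

**Lemma A.2.** *If $x$ has at most $s$ nonzero entries, then for some power of two $k\le s$, at least $k$ entries satisfy $x_i^2\ge\|x\|^2/(2kH)$.*

*Proof.* Sort the entries by magnitude. Since $\sum_{j\le s}1/j\le H$, the $j$-th largest has square at least $\|x\|^2/(jH)$ for some $j\le s$. Round $j$ down to a power of two. ∎

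**Lemma A.3 (Shrunken power method).** *Let $A\ge1$ and $\tau\le\gamma/(100A\sqrt s)$. Let $u_{j+1}=w_j/\|w_j\|$, where $w_j$ is any $\tau$-shrinkage of $\Sigma u_j$. Write $c_j=\langle u_j,v\rangle$ and $t_j=\tan\angle(u_j,v)$. If $c_0>0$ and $t_0\le A$, then for all $j$,*
$$t_j\le A,\qquad t_j\le e^{-3\gamma j/4}t_0+\frac{16\tau\sqrt s}{\gamma},\qquad c_{j+1}\|w_j\|\ge\lambda_1(1-\gamma/8)\,c_j .$$

*Proof.* Let $S$ be the support of $v$, let $P=I-vv^T$, and let $\eta=3\tau\sqrt s/\lambda_1\le6\tau\sqrt s$. On $S$, the vector $w_j$ is within distance $\lambda_1\eta$ of $\Sigma u_j$. Off $S$, it is entrywise no larger than $\Sigma u_j$.

For every $x$ we have $\|Px\|^2=\|Px_S\|^2+\|x_{S^c}\|^2$. Hence
$$\langle w_j,v\rangle\ge\lambda_1(c_j-\eta),\qquad \|Pw_j\|\le\|P\Sigma u_j\|+\lambda_1\eta\le\lambda_1\big((1-\gamma)c_jt_j+\eta\big).$$
Suppose $t_j\le A$. Then $1/c_j\le1+t_j\le2A$, so $\eta/c_j\le\gamma/8$. This gives the third claim. It also gives
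$$t_{j+1}\le\frac{(1-\gamma)t_j+\eta(1+t_j)}{1-\gamma/8}\le(1-3\gamma/4)\,t_j+12\tau\sqrt s\le A .$$
Induction proves the first two claims. ∎

### A.2 Proofs of the upper bounds

We apply concentration inequalities to $O((dn)^3)$ events, each conditionally on the past. The constants are chosen so that each fails with probability at most $(dn)^{-20}$. We work on the event that none fails.

**Proof of Lemma 3.2.** Let $G=\lfloor\tau^2T/(C_1\ell)\rfloor\ge1$. Split $J$ into *buckets* of at most $G$ coordinates, and group the buckets into *blocks* of at most $N$ buckets. There are $\lceil|J|/(NG)\rceil=O(1+\ell|J|/(d\tau^2))$ blocks.

Perform $C\ell$ rounds. In each round, draw uniform signs $\xi_i$ and put $q_B=\sum_{i\in B}\xi_ie_i$ for each bucket $B$. For each block, use $T$ fresh samples to compute
$$Z_{jB}=\frac1T\sum_t(u_j\cdot X_t)(q_B\cdot X_t)$$
for all $j$ and all $B$ in the block. *Flag* $B$ for $j$ if $|Z_{jB}|\ge2\tau$.

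*Correctness.* Fix $j$ and put $x=\Sigma u_j$, so that $\|x\|\le1$. By Fact A.1(i), $|Z_{jB}-q_B\cdot x|\le C\sqrt{G\ell/T}\le\tau$.

Suppose $i\in B$ and $|x_i|\ge3\tau$. Whatever the other signs are, one of the two values of $\xi_i$ gives $|q_B\cdot x|\ge3\tau$. So $B$ is flagged in some round with high probability.

Suppose instead that $\|x_B\|\le\tau/\sqrt{C\ell}$. Hoeffding's inequality gives $|q_B\cdot x|<\tau$ in every round, so $B$ is never flagged.

Thus at most $C\ell/\tau^2$ buckets are ever flagged for $j$, and they contain $O(\min\{T,d\})$ coordinates. One more batch of $T$ samples estimates $x_i$ to within $\tau$ on these coordinates. Soft-threshold the estimates at level $2\tau$ and set all other entries to zero. The result is a $\tau$-shrinkage of $x_J$.

*Resources.* Since $N\min\{T,d\}\le2d$, the vectors $u_j$ and the flagged coordinates fit in $O(d)$ words. The flags are kept in sorted lists, which are merged after each round. Computing all $u_j\cdot X_t$ and $q_B\cdot X_t$ takes $O(d)$ operations per sample, and so does the final batch.

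If $T\ge\sqrt d$, then $N^2=O(d)$, and we accumulate $Z$ directly.

Otherwise $T\le N$, and we store the two $N\times T$ arrays of projections, which take $O(d)$ words. We compute $Z$ one $T\times T$ tile at a time, scan the tile for flags, and discard it. This uses $O(T^2)=O(d)$ words. The number of operations per sample is
$$O\big((N/T)^2\,T^{\omega}/T\big)=O(d^2T^{\omega-5})=O(d).\qquad∎$$

**Proof of Theorem 3.3.**

*Cost of the search.* By Lemma 3.2, running $q$ seeds of level $k$ for $L$ steps uses
$$O\!\left(\ell^4\Big(1+\frac{qT}{d}\Big)\frac{Tsk}{\gamma^3}\right)\tag{1}$$
samples. Here $q=O(d\ell/k)$ and $T\ge k$. All levels together therefore use $O(\ell^6sT^2/\gamma^3)\le n/4$ samples. Every stage uses $O(d)$ words and $O(d)$ amortized operations per sample.

*Output of the search.* Call $i$ *good at level $k$* if $v_i^2\ge1/(2kH)$. By Lemma A.2, some level has at least $k$ good coordinates, and with high probability one of them is a seed.

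Lemma A.3 applies to this seed with $A=\sqrt{2kH}$, after choosing the sign of $v$. Multiplying its third inequality over the $L$ steps gives
$$\max_j\|w_j\|\ge\lambda_1(1-\gamma/8)\,c_0^{1/L}\ge\lambda_1(1-\gamma/4).$$
So the retained iterate $u$ satisfies $\|\Sigma u\|\ge\|w\|\ge\lambda_1(1-\gamma/4)$. On the other hand,
$$\|\Sigma u\|^2\le\lambda_1^2\big(1-\gamma(2-\gamma)\sin^2(u,v)\big).$$
Hence $\sin^2(u,v)\le1/3$. Choose the sign of $v$ so that $\langle u,v\rangle>0$.

*Warm-up.* By Fact A.1(i), each step computes a $\tau'$-shrinkage. We have $\tau'=O(\ell/\sqrt{\gamma n})\le\gamma/(100\sqrt s)$, and $e^{-3\gamma L/4}\le1/n$ by the choice of $L$. Lemma A.3 with $A=1$ gives
$$\tan\angle(u_*,v)\le\epsilon_0:=17\tau'\sqrt s/\gamma\le1 .$$

*Refinement.* With probability at least $1-d^{-12}$, we have $\|g-\Sigma u_*\|_\infty\le\tau''/2$. Choose the constants so that $\tau''\le\tau'$.

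Suppose all earlier steps computed $\tau''$-shrinkages. By Lemma A.3, the current iterate has $\tan\angle(u,v)\le2\epsilon_0$, so $\|u-u_*\|\le3\epsilon_0$. Then
$$\|g+\hat\Sigma(u-u_*)-\Sigma u\|_\infty\le\tau''/2+3\tau'\epsilon_0\le\tau'' .$$
The last inequality holds because $\tau'\epsilon_0=O(\ell^2\sqrt s/(\gamma^2n))$ and $n\ge C\ell^4s/\gamma^4$. By induction, every step computes a $\tau''$-shrinkage. Lemma A.3 now gives
$$\tan\angle(\hat v,v)\le1/n+16\tau''\sqrt s/\gamma=O\big(\sqrt{s\log d/(\gamma^2n)}\big).\qquad∎$$

**Proof of Theorem 3.4.** Only the search changes. We screen the seeds before running them.

For each level $k$ and each power of two $M\le s$, put each coordinate in a set $J$ independently with probability $\min\{1,C\ell/M\}$. Apply Lemma 3.2 to the vectors $e_i$, for the seeds $i$ of level $k$, with $\tau=\gamma/(64H\sqrt{kM})$. A seed $i$ *survives* if, for some $M$, its output has a nonzero entry at some $j\ne i$.

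We also estimate the diagonal of $\Sigma$ to within $\gamma/10$ from $T$ samples. The coordinate with the largest estimate is declared a survivor of level $1$. Only survivors are run for $L$ steps.

*A good seed survives.* Let $i$ be a good seed of level $k$. Every coordinate satisfies
$$\Sigma_{jj}\le\lambda_1\big(1-\gamma(1-v_j^2)\big).$$
Suppose first that $\Sigma_{ii}>\lambda_1(1-\gamma/4)$. Then $v_i^2>3/4$, and every other diagonal entry is at most $\lambda_1(1-3\gamma/4)$. So $i$ has the largest estimate, and it is good at level $1$.

Otherwise $\lambda_1-\Sigma_{ii}\ge\gamma/8$. The eigenvector equation gives $\sum_{j\ne i}\Sigma_{ij}v_j=(\lambda_1-\Sigma_{ii})v_i$. By Cauchy–Schwarz,
$$\sum_{j\ne i,\ v_j\ne0}\Sigma_{ij}^2\ge\frac{\gamma^2}{128kH}.$$
By Lemma A.2, for some $M$ there are $M$ indices $j\ne i$ with $|\Sigma_{ij}|\ge4\tau$. With high probability one of them lies in $J$, and then $i$ survives.

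*Cost.* We have $|J|=O(d\ell/M)$. By Lemma 3.2, each pair $(k,M)$ uses $O(\ell^6T^2/\gamma^2)$ samples, and there are $O(\ell^2)$ pairs.

Apart from the diagonal survivor, a survivor requires a sampled pair $i\ne j$ with $|\Sigma_{ij}|>\tau$. For given $(k,M)$, the expected number of such pairs is at most
$$\frac{C\ell^2}{kM}\cdot\frac{\|\Sigma-\operatorname{diag}\Sigma\|_F^2}{\tau^2}=O(\ell^4d/s^2).$$
By Markov's inequality, with probability at least $0.995$ there are $O(1+\ell^6d/s^2)$ survivors in total. By (1), and since $T\ge s^2$, running them uses $O(\ell^{10}T^2/\gamma^3)$ samples. The whole search therefore fits in $n/4$ samples. The rest of the proof of Theorem 3.3 is unchanged. ∎

### A.3 Proof of the lower bound

In this section
$$\ell=\log(d/\gamma),\quad k=\lfloor s/2\rfloor,\quad D=k\lfloor d/(2k)\rfloor\ge d/4,\quad\theta=8\gamma,\quad p=e^{-20\ell},\quad B=\sqrt{40\ell}.$$
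The hypothesis on $m$ implies $\theta B^2\le1$. We may assume $n\le d/\gamma^2$, since otherwise the bound holds. Put $\varepsilon=1/\log_2(2n)\ge1/(4\ell)$.

#### A.3.1 The hard distributions

Split $[D]$ into $k$ equal parts. Let
$$a=k^{-1/2}\sum_{\alpha=1}^k\xi_\alpha e_{i_\alpha},$$
where $i_\alpha$ is uniform in part $\alpha$, $\xi_\alpha$ is a uniform sign, and all are independent. Then $\mathbb Eaa^T=I/D$. Let $b$ be an independent copy of $a$, and write $h=(a,b)$.

Let $P_0$ be the uniform law of $x=(y,z)\in\{\pm1\}^D\times\{\pm1\}^D$. Let $\psi$ clip a real number to $[-B,B]$. Define $P_h$ by its density with respect to $P_0$,
$$\rho_h(x)=1+\theta\,\psi(a\cdot y)\,\psi(b\cdot z)\in[0,2].$$
The other $d-2D$ coordinates are independent uniform signs.

By Hoeffding's inequality, $P_0(|a\cdot y|>B)\le2p$. By symmetry, $\mathbb E_0[y\,\psi(a\cdot y)]=c_\psi a$, where $1/2\le1-2kp\le c_\psi\le1$. So $P_h$ has mean zero and covariance
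$$\Sigma=I+\theta c_\psi^2\begin{pmatrix}0&ab^T\\ ba^T&0\end{pmatrix}.$$
Its leading eigenvector is $v=(a,b)/\sqrt2$, and $\lambda_2/\lambda_1\le1/(1+2\gamma)\le1-\gamma$. This is Assumption 2.

Since $\rho_h$ is even and at most $2$, and $\Sigma\succeq I/2$,
$$\mathbb E_he^{u\cdot x}=\mathbb E_h\cosh(u\cdot x)\le1+2(e^{\|u\|^2/2}-1)\le e^{\|u\|^2}\le e^{2u^T\Sigma u}.$$
This is Assumption 1. Finally, $\|\Sigma-\operatorname{diag}\Sigma\|_F^2\le128\gamma^2$, so Assumption 3 holds when $s\le\sqrt d$.

We bound the success probability averaged over $h$. We may therefore fix the algorithm's randomness and the unused coordinates. The state $M_t$ is then a deterministic function of $M_{t-1}$ and $x_t$. From now on, $P_0$ and $\mathbb E_0$ refer to uniform samples together with an independent $h$.

#### A.3.2 Dyadic clipping

For $t\ge1$, let $t^-$ be $t$ with the lowest nonzero bit of its binary expansion cleared, and let $I_t=\{t^-+1,\dots,t\}$. Set $\Lambda_0=1$. Define functions of $(h,M_t)$ recursively by
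$$\tilde\Lambda_t=\mathbb E_0\big[\Lambda_{t-1}\,\rho_h(x_t)\,\big|\,h,M_t\big],\qquad F_t=\mathbb E_0\Big[\sum_{r\in I_t}\Lambda_{r-1}\big(\rho_h(x_r)-1\big)\,\Big|\,h,M_t\Big],$$
$$\Lambda_t=\tilde\Lambda_t\,\mathbf 1\{F_t\le\varepsilon\}.$$

**Lemma A.4.** *We have $0\le\Lambda_t\le2$ for all $t\le n$. For any event $\mathcal S$ determined by $(h,M_n)$, the probability of $\mathcal S$ when the samples come from $P_h$, averaged over $h$, is at most*
$$2P_0(\mathcal S)+4\sum_{t\le n}P_0(F_t>\varepsilon).$$

*Proof.* Fix $h$. For $r\le t$, the pair $(M_{r-1},x_r)$ is independent of $M_t$ given $M_r$. Hence
$$\mathbb E_0[\tilde\Lambda_r\mid M_t]=\mathbb E_0[\Lambda_{r-1}\mid M_t]+\mathbb E_0\big[\Lambda_{r-1}(\rho_h(x_r)-1)\mid M_t\big].$$
Summing over $r\in I_t$ and using $\Lambda_r\le\tilde\Lambda_r$ gives
$$\tilde\Lambda_t\le\mathbb E_0[\Lambda_{t^-}\mid M_t]+F_t .$$
Therefore $\max\Lambda_t\le\max\Lambda_{t^-}+\varepsilon$. The binary expansion of $t$ has at most $1/\varepsilon$ nonzero bits, so $\Lambda_t\le2$. It follows that $\tilde\Lambda_t\le4$.

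Say that a run is *stopped* at the first $t$ with $F_t>\varepsilon$. By induction on $t$, for every state $\mathsf m$,
$$P_h(M_t=\mathsf m,\ \text{not stopped up to time }t)=\mathbb E_0\big[\Lambda_t\mathbf 1\{M_t=\mathsf m\}\mid h\big].$$
The $P_h$-probability of stopping at time $t$ is thus $\mathbb E_0[\tilde\Lambda_t\mathbf 1\{F_t>\varepsilon\}\mid h]$. Split $\mathcal S$ according to whether the run is stopped, and average over $h$. ∎

#### A.3.3 Adaptively weighted samples

Fix an interval $I$ of $N\le n$ consecutive times. A *weight* at time $r$ is a function of $x_1,\dots,x_{r-1}$ with values in $[0,2]$.

**Lemma A.5.** *Let $\pi$ be a distribution on a finite set $\Phi$. Let $u_\phi\in\mathbb R^D$ be unit vectors with $\|u_\phi\|_1\le\sqrt k$ and $\mathbb E_\pi u_\phi u_\phi^T=I/D$. Let $w_r(\phi)$ be weights, and put*
$$Y_\phi=\big(w_r(\phi)\,u_\phi\cdot z_r\big)_{r\in I}\in\mathbb R^N .$$
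*With $P_0$-probability at least $1-p$, simultaneously for all $g:\Phi\to[0,1]$,*
$$\big\|\mathbb E_\pi[g(\phi)Y_\phi]\big\|\le\Gamma\big(\delta+\sqrt{\delta N/D}\big),\qquad\text{where }\delta=\mathbb E_\pi g\text{ and }\Gamma=C\ell .$$
*The same holds with $y_r$ in place of $z_r$.*

*Proof.* We always have $\|Y_\phi\|\le2\sqrt{kN}$, which settles the case $\delta\le1/(kD)$. Assume $\delta>1/(kD)$.

For a tuple $(\phi_1,\dots,\phi_N)$, define
$$\kappa=\Big\|\sum_ju_{\phi_j}u_{\phi_j}^T\Big\|,\qquad S=\sum_jY_{\phi_j},\qquad W=\frac{\|S\|^2}{16N\kappa}.$$
The $r$-th entry of $S$ is $f_r\cdot z_r$, where $f_r=\sum_jw_r(\phi_j)u_{\phi_j}$. The vector $f_r$ is determined by the past, and $\|f_r\|^2\le4N\kappa$.

A uniform sign vector $z$ satisfies $\mathbb E\exp(\lambda(f\cdot z)^2)\le(1-2\lambda\|f\|^2)^{-1/2}$. Applying this at each time gives $\mathbb E_0e^W\le2^{N/2}$ for each fixed tuple. By Markov's inequality, with probability at least $1-p$ the samples satisfy
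$$\mathbb E_{\pi^{\otimes N}}e^W\le2^{N/2}/p .$$
This event does not involve $g$. Fix samples in it.

Now draw the tuple i.i.d. from $\pi_g=g\pi/\delta$, and note that $\pi_g\le\pi/\delta$. Jensen's inequality gives
$$\mathbb EW\le\log\big(\delta^{-N}2^{N/2}/p\big)\le CN\ell .$$
Fact A.1(iii) gives $\mathbb E\kappa\le2N/(\delta D)+\log D$. Therefore, by Cauchy–Schwarz,
$$\frac{\|\mathbb E_\pi[gY]\|}{\delta}=\frac{\|\mathbb ES\|}{N}\le4\sqrt{\frac{\mathbb E\kappa\;\mathbb EW}{N}}\le C\sqrt{\ell\Big(\frac N{\delta D}+\ell\Big)} .\qquad∎$$

#### A.3.4 What one state can retain

Put
$$\bar m=2\big(m\log2+\log(1/p)\big)\le Cm\ell,\qquad\beta_1=\frac{k\bar m}{D},\qquad\beta_2=\frac{c_0k^2}{\theta^2\ell^8},$$
where $c_0$ is a small constant chosen below. If the constant $c$ in Theorem 3.5 is small enough, then
$$\theta^2\bar m/D\le c_0/\ell^8,\qquad\text{and hence}\qquad\beta_1\le\beta_2.\tag{2}$$

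**Proposition A.6.** *Let $V$ be a function of the samples with at most $2^m$ values. Let $w_r(h)$ be weights, and put*
$$F=\mathbb E_0\Big[\sum_{r\in I}w_r(h)\big(\rho_h(x_r)-1\big)\,\Big|\,h,V\Big].$$
*Then*
$$P_0(F>\varepsilon)\le C\ell^6\,\frac{\gamma^2mN}{d^2}+C\ell^{18}\,\frac{\gamma^4m^2}{s^2d^2}\,\mathbf 1\{N>\beta_2\}+C\ell kNp .$$

*Proof.*

**Step 1: information per coordinate.** Define
$$\mu_r=\mathbb E_0[y_r\mid x_{<r},z_r,V],\qquad\nu_r=\mathbb E_0[z_r\mid x_{<r},y_r,V],$$
$$Q=\mathbb E_0\Big[\sum_{r\in I}\mu_r\mu_r^T\,\Big|\,V\Big],\qquad Q'=\mathbb E_0\Big[\sum_{r\in I}\nu_r\nu_r^T\,\Big|\,V\Big].$$
Write $\|u\|_Q^2=u^TQu$. The diagonal entries of $Q$ and $Q'$ are at most $N$.

Call a value of $V$ *likely* if its probability is at least $2^{-m}p$. The other values have total probability at most $p$. Given a likely value, the law of the samples has relative entropy at most $\bar m/2$ from uniform.

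A law on the cube with mean $\mu$ has relative entropy at least $\|\mu\|^2/2$ from uniform. Apply the chain rule in the order $z_1,y_1,z_2,y_2,\dots$, and again with the roles of $y$ and $z$ exchanged. For likely $V$ this gives
$$\operatorname{Tr}Q\le\bar m,\qquad\operatorname{Tr}Q'\le\bar m.\tag{3}$$

Write $a=a^1+a^2+a^3$, where the three pieces keep the coordinates with $Q_{ii}\le\beta_1$, with $\beta_1<Q_{ii}\le\beta_2$, and with $Q_{ii}>\beta_2$. Split $b$ in the same way using $Q'$. Then
$$ab^T=a^1b^T+(a^2+a^3)(b^1+b^2)^T+a^2(b^3)^T+a^3(b^3)^T.\tag{4}$$

For a likely $V$ and any set $U$ determined by $V$, independence of the signs and (3) give
$$\mathbb E_a\|a_U\|_Q^2\le\bar m/D,\qquad\mathbb E_b\|b_U\|_{Q'}^2\le\bar m/D.\tag{5}$$

**Step 2: a good event.** Let $F^{\rm lin}$ be $F$ with $\rho_h(x_r)-1$ replaced by $\theta(a\cdot y_r)(b\cdot z_r)$. Let $\mathcal G$ be the event that $V$ is likely and the following four conditions hold. It is determined by $(h,V)$.

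(G1) $\|a^1\|_Q\le C\ell\sqrt{\beta_1/k}$, and both $\|a^2\|_Q$ and $\|b^1+b^2\|_{Q'}$ are at most $C\ell\sqrt{\beta_2/k}$.

(G2) Each of $a^2+a^3$ and $b^3$ has at most $K=C\ell$ nonzero entries.

(G3) $a^3=0$ or $b^3=0$.

(G4) $|F-F^{\rm lin}|\le\varepsilon/2$.

For the first three conditions, fix a likely $V$ and recall that $h$ is independent of $V$.

For (G1), let $U$ be a set on which $Q_{ii}\le\beta$, where $\beta\ge\beta_1$. Given the positions $i_\alpha$, Fact A.1(ii) shows that, except with probability $p$,
$$\|a_U\|_Q^2\le C\ell\sum_\alpha\frac{Q_{i_\alpha i_\alpha}\mathbf 1\{i_\alpha\in U\}}{k}.$$
The summands are independent and lie in $[0,\beta/k]$. Their total mean is at most $\bar m/D\le\beta/k$. By Chernoff's bound, their sum is at most $C\ell\beta/k$ except with probability $p$. The same argument applies to $b$, so (G1) fails with probability $O(p)$.

For (G2), at most $\bar m/\beta_1=D/k$ coordinates have $Q_{ii}>\beta_1$, by (3). So the number of nonzero entries of $a^2+a^3$ is a sum of independent indicators with mean at most $1$. The same holds for $b^3$. Thus (G2) fails with probability $O(p)$.

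Condition (G3) always holds if $N\le\beta_2$. Otherwise, (3) shows that each of $a^3$ and $b^3$ is nonzero with probability at most $k\bar m/(\beta_2D)$. These two events are independent. So (G3) fails with probability at most
$$\Big(\frac{k\bar m}{\beta_2D}\Big)^2\le C\ell^{18}\frac{\gamma^4m^2}{s^2d^2}.$$

For (G4), clipping changes $(a\cdot y_r)(b\cdot z_r)$ by at most $k$, and it does so with probability at most $4p$. So $\mathbb E_0|F-F^{\rm lin}|\le8\theta kNp$. By Markov's inequality, (G4) fails with probability $O(\ell kNp)$.

**Step 3: three bilinear terms.** Let $g(h,V)$ be the indicator of $\mathcal G\cap\{F>\varepsilon\}$, and let $\delta=\mathbb E_0g$. By (G4),
$$\frac{\varepsilon\delta}2\le\mathbb E_0[gF^{\rm lin}]=\theta\,\mathbb E_0\Big[g\sum_{r\in I}w_r(h)\,y_r^Tab^Tz_r\Big]=T_1+T_2+T_3 .\tag{6}$$
Here $T_1,T_2,T_3$ come from the first three terms of (4). The fourth term contributes nothing, by (G3).

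*The term $T_1$.* Every factor other than $y_r$ is determined by $(h,x_{<r},z_r,V)$, so we may replace $y_r$ by $\mu_r$. For fixed $a$, put $Y_b=(w_r(a,b)\,b\cdot z_r)_{r\in I}$. Then
$$T_1=\theta\,\mathbb E_0\Big\langle(a^1\cdot\mu_r)_{r\in I},\ \mathbb E_b[gY_b]\Big\rangle .$$

Apply Lemma A.5 for each fixed $a$, with $\phi=b$ and $u_\phi=b$. The lemma is uniform in the test function, so that function may depend on $V$. Its mean is $\delta_a=\mathbb E_bg$, a function of $(a,V)$. On the exceptional event of the lemma, the inner product is at most $2kN$.

Given $(a,V)$, the expected norm of $(a^1\cdot\mu_r)_{r\in I}$ is at most $\|a^1\|_Q$. Hence
$$T_1\le\theta\Gamma\,\mathbb E_0\Big[\|a^1\|_Q\big(\delta_a+\sqrt{\delta_aN/D}\big)\Big]+2\theta kNp .$$
If $\delta_a>0$, then $V$ is likely and $\|a^1\|_Q$ obeys (G1). Use (G1) on the first summand, and use Cauchy–Schwarz with (5) on the second. This gives
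$$T_1\le C\theta\Gamma\ell\sqrt{\bar m/D}\;\delta+\frac{\theta\Gamma\sqrt{\bar mN\delta}}{D}+2\theta kNp .\tag{7}$$

*The term $T_2$.* This time replace $z_r$ by $\nu_r$, and fix $b$. Take $\phi=(a,\alpha)$, with $\alpha$ uniform in $[k]$, and put $u_\phi=\xi_\alpha e_{i_\alpha}$. Then $\mathbb Eu_\phi u_\phi^T=I/D$, and
$$a^2+a^3=\sqrt k\;\mathbb E_\alpha\big[\mathbf 1\{Q_{i_\alpha i_\alpha}>\beta_1\}\,u_\phi\big].$$

Apply Lemma A.5 to $Y_\phi=(w_r(a,b)\,u_\phi\cdot y_r)_{r\in I}$ and to the test function $g\,\mathbf 1\{Q_{i_\alpha i_\alpha}>\beta_1\}$. By (G2), this function has mean at most $K\delta_b/k$, where $\delta_b=\mathbb E_ag$. The argument used for $T_1$ gives
$$T_2\le\theta\Gamma\,\mathbb E_0\Big[\|b^1+b^2\|_{Q'}\Big(\frac{K\delta_b}{\sqrt k}+\sqrt{\frac{K\delta_bN}{D}}\Big)\Big]+2\theta kNp .$$
By (G1) and (5),
$$T_2\le C\theta\Gamma\ell K\,\frac{\sqrt{\beta_2}}{k}\,\delta+\frac{\theta\Gamma\sqrt{K\bar mN\delta}}{D}+2\theta kNp .\tag{8}$$

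*The term $T_3$.* Exchange the two sides in the argument for $T_2$. That is, replace $y_r$ by $\mu_r$, fix $a$, and write $b^3$ as $\sqrt k$ times an average of signed coordinate vectors. Conditions (G1) and (G2) give the same bounds for $a^2$ and $b^3$ that were used for $b^1+b^2$ and $a^2+a^3$. So $T_3$ also satisfies (8).

**Step 4: conclusion.** By (2) and the definition of $\beta_2$, the coefficients of $\delta$ in (7) and (8) are at most $C\sqrt{c_0}/\ell$. Choose $c_0$ so that each is at most $\varepsilon/12$. Then (6) becomes
$$\frac{\varepsilon\delta}{4}\le\frac{3\theta\Gamma\sqrt{K\bar mN\delta}}{D}+6\theta kNp .$$
Solving for $\delta$ gives
$$\delta\le C\ell^6\gamma^2mN/d^2+C\ell kNp .$$
Adding the probability that $\mathcal G$ fails proves the proposition. ∎

#### A.3.5 Proof of Theorem 3.5

By Lemma A.4, $\Lambda_{r-1}$ is a weight. So Proposition A.6 applies to each $F_t$, with $I=I_t$ and $V=M_t$.

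The lengths of the intervals satisfy $\sum_{t\le n}|I_t|\le n\log_2(2n)$. If $|I_t|>\beta_2$, then $t$ is divisible by the least power of two exceeding $\beta_2$. There are at most $n/\beta_2$ such $t$. The terms containing $p$ sum to $o(1)$, because $n\le d/\gamma^2$. Therefore
$$\sum_{t\le n}P_0(F_t>\varepsilon)\le C\ell^{26}\,n\left(\frac{\gamma^2m}{d^2}+\frac{\gamma^6m^2}{s^4d^2}\right)+o(1).$$

Let $\mathcal S$ be the event $\langle\hat v,v\rangle^2\ge1/100$. Under $P_0$, the output is independent of $h$, and $\mathbb Evv^T\preceq I/(2D)$. Markov's inequality gives $P_0(\mathcal S)\le50/D$.

Suppose $n$ is below the bound in the theorem, with $c$ small enough. Lemma A.4 then shows that the success probability, averaged over $h$, is less than $1/10$ for large $d$. Hence the algorithm succeeds with probability less than $1/10$ on some $P_h$, which contradicts the hypothesis. ∎
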